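\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sing}{\mathrm{sing}}

\title[Prym varieties and divisors singular in codimension three]
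{Prym varieties of branched double coverings and divisors singular in codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The polarization of the Prym variety of a branched double covering contains a divisor whose singular locus has codimension at most three in the abelian variety. We prove the converse for Hodge general abelian varieties whose polarization has at least ten elementary divisors equal to one: if such a divisor exists, then the polarization is induced from a Prym variety. No bound on the degree of the polarization is needed. For every genus of the base curve and at least $22$ branch points, this characterizes the Prym varieties among Hodge general polarized abelian varieties of their type.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\CC$. Consider a double covering $\phi:\tilde C\to C$ of smooth projective curves with $2n\geq2$ branch points, where $C$ has genus $g\geq0$. Its Prym variety $P=\Ker(\Nm)\subset J_{\tilde C}$ has dimension $d=g+n-1$, and the theta divisor of $J_{\tilde C}$ induces on it a polarization $[\cL_P]$ of type
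\begin{equation}\label{type}
(\underbrace{1,\dots,1}_{n-1},\underbrace{2,\dots,2}_{g});
\end{equation}
see \cite{M}. We write $\mathcal R_{g,2n}$ for the moduli space of these coverings, and $\mathcal A_d^\Delta$ for the moduli space of polarized abelian varieties of type $\Delta=(\delta_1,\dots,\delta_d)$. For $\Delta$ as in \eqref{type}, the Prym locus $\mathcal P_{g,2n}\subset\mathcal A_d^\Delta$ is the closure of the image of $\mathcal R_{g,2n}$. It is irreducible, and it has dimension $3g-3+2n$ when $n\geq3$ (\cite{NO}). The Schottky problem for branched coverings asks for a property of a polarized abelian variety which makes it a Prym variety.

For $g=0$ the Prym varieties are the hyperelliptic Jacobians. Andreotti and Mayer \cite{AM} showed that they are dense in one component of the locus where $\dim\Theta_\sing\geq d-3$. The converse was obtained recently, with the help of a classification by Chen \cite{Ch}.

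\begin{theorem}[Meng--Popa \cite{MP}, Huang--Jiang \cite{HJ}]\label{hyp}
A principally polarized abelian variety $(A,\Theta)$ of dimension $d\geq3$ with $\dim\Theta_\sing=d-3$ is a hyperelliptic Jacobian.
\end{theorem}

For arbitrary $g$, Ikeda extended the theorem of Andreotti and Mayer by using the points at which all members of the linear system are singular.

\begin{theorem}[Ikeda \cite{I}]\label{ikeda}
For $n\geq4$, the Prym locus $\mathcal P_{g,2n}$ is an irreducible component of the locus of $(A,[\cL])$ satisfying
$\dim\bigcap_{\Theta\in|\cL|}\Theta_\sing\geq n-4$.
\end{theorem}

Theorem~\ref{ikeda} gives no information on the other components, so it cannot be used to recognize a Prym variety. Our purpose is to prove a counterpart of Theorem~\ref{hyp} for every $g$. We use the singularities of a single member of the linear system, and consider the closed subset
$$
\mathcal M_d^\Delta=\{(A,[\cL])\in\mathcal A_d^\Delta\mid
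\dim\Theta_\sing\geq d-3\ \text{for some}\ \Theta\in|\cL|\}.
$$
For principal polarizations this is the locus of Andreotti and Mayer.

We call $(A,[\cL])$ \emph{Hodge general} if, for every $j$, the Hodge classes in $H^{2j}(A,\mathbb Q)$ are the multiples of $c_1(\cL)^j$. This holds outside a countable union of proper closed subvarieties of $\mathcal A_d^\Delta$, and it holds for a very general point of $\mathcal P_{g,2n}$. It follows from $\End(A)=\ZZ$ unless $2d$ is a $k$-th power or equals $\binom{2k}{k}$ for some odd $k>1$ (\cite[\S4]{Pi}). In particular, it follows from $\End(A)=\ZZ$ when $d$ is odd.

Our main result applies to polarizations of arbitrarily large degree.

\begin{theorem}\label{main}
Let $(A,[\cL])\in\mathcal A_d^\Delta$ be Hodge general, where $d\geq10$ and $\delta_1=\dots=\delta_{10}=1$. Then every $\Theta\in|\cL|$ is normal, and the following two statements are equivalent.
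\begin{enumerate}
\item Some $\Theta\in|\cL|$ satisfies $\dim\Theta_\sing=d-3$.
\item There are a Prym variety $(P,[\cL_P])$ of a branched double covering and a homomorphism $\iota:A\to P$ with $\iota^*[\cL_P]=[\cL]$.
\end{enumerate}
\end{theorem}

Condition (1) is preserved under pull-back by an isogeny. To set these pull-backs aside, let $\mathcal I_d^\Delta\subset\mathcal M_d^\Delta$ be the closed subset where some $\Theta\in|\cL|$ with $\dim\Theta_\sing\geq d-3$ is invariant under a non-zero translation.

\begin{theorem}\label{prym}
Let $g\geq0$, $n\geq11$ and $d=g+n-1$, and let $\Delta$ be the type \eqref{type}.
\begin{enumerate}
\item A Hodge general point of $\mathcal A_d^\Delta$ lies in $\mathcal M_d^\Delta$ if and only if, for some $0\leq h\leq g$, it is the pull-back of the Prym variety of a covering in $\mathcal R_{h,2(d-h+1)}$ by an isogeny of degree $2^{g-h}$.
\item Every Hodge general point of $\mathcal M_d^\Delta\setminus\mathcal I_d^\Delta$ is the Prym variety of a covering in $\mathcal R_{g,2n}$, and these points are dense in $\mathcal P_{g,2n}$.
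\end{enumerate}
Thus $\mathcal P_{g,2n}$ is the unique irreducible component of $\mathcal M_d^\Delta$ having a Hodge general point outside $\mathcal I_d^\Delta$.
\end{theorem}

For $g=0$ this is contained in Theorem~\ref{hyp}, which needs no hypothesis on Hodge classes or on the dimension. We do not know whether these hypotheses can be weakened for $g>0$, and we do not claim that the number ten is optimal. Our locus is defined differently from the one in Theorem~\ref{ikeda}, and we do not settle the expectation stated for that locus in \cite{I}.

The proofs of Theorem~\ref{hyp} use vanishing theorems together with $h^0(\cL)=1$. The results of Debarre and Hacon \cite{DH} on singularities in non-principal polarizations also use vanishing theorems, and they require $h^0(\cL)$ to be small. We use instead the integrality of characteristic classes, which does not depend on $h^0(\cL)$.

The argument has three parts. In Section~\ref{polar}, the polar classes of $\Theta$ leave four possibilities for the class and the transversal type of $\Theta_\sing$. In Section~\ref{root}, we study how the transversal type can degenerate, and we construct a reflexive square root $\cE$ of $\cL|_\Theta$ with $\ch_2(\cE)=\ch_3(\cE)=0$. In Section~\ref{picard}, we show that $\cE$ is the Fourier--Mukai transform of a sheaf on a symmetric curve in the dual abelian variety. The normalization of this curve is $\tilde C$.

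\section{Polar classes and the singular locus}\label{polar}
In this section and the next, $(A,[\cL])$ is as in Theorem~\ref{main}, and $\Theta\in|\cL|$. Codimensions are taken in $A$ unless stated otherwise. We put $\ell=c_1(\cL)$ and $\ell_j=\ell^j/j!$. For $j\leq10$ the class $\ell_j$ is indivisible in $H^{2j}(A,\ZZ)$, so \emph{every integral Hodge class of degree $2j\leq20$ is an integer multiple of $\ell_j$}. This applies to classes of cycles. It also applies to Chern characters of coherent sheaves, because the Chern character of a vector bundle on a torus is integral. In particular $\NS(A)=\ZZ\ell$, so $A$ is simple and $\Theta$ is reduced and irreducible.

For a subvariety $Z\subsetneq A$, let $\Lambda_Z\subset A\times\mathbb P^{d-1}$ be its projectivized conormal variety, and let $\xi$ be the hyperplane class of $\mathbb P^{d-1}$. The polar classes
$$
P_j(Z)=\mathrm{pr}_{A*}(\xi^{j-1}\cap[\Lambda_Z])\in H^{2j}(A,\ZZ)
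$$
are effective. They are the Chern--Mather classes up to sign; see \cite{Kr} for their use on abelian varieties. If $Z$ has codimension $c$, then $P_j(Z)=0$ for $j<c$ and $P_c(Z)=[Z]$. We write $P_j(\Theta)=p_j\ell_j$. The Gauss map of $\Theta$ is generically finite, so $p_1,\dots,p_{10}$ are positive integers. The Khovanskii--Teissier inequalities (\cite[\S1.6]{La}) for the nef classes $\xi$ and $\ell$ on $\Lambda_\Theta$ read
\begin{equation}\label{KT}
p_{j-1}\,p_{j+1}\leq\frac{j+1}{j}\,p_j^2 .
\end{equation}

\begin{proposition}\label{types}
The divisor $\Theta$ is normal. Suppose that the union $W$ of the components of $\Theta_\sing$ of codimension three is not empty, and write $[W]=a\ell_3$. Then $\Theta$ has the same transversal singularity $A_\mu$ at the general point of each component of $W$,
$$
(\mu,a)\in\{(1,1),\,(1,2),\,(2,1),\,(3,1)\},
$$
and $p_4\geq6-(\mu+1)a$.
\end{proposition}

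\begin{proof}
We recall some facts from \cite[\S\S2--3]{PP}. Let $\beta$ be the blow-up of $A$ along the singular subscheme of $\Theta$, and let $\zeta$ be $\beta^*\ell$ minus the exceptional divisor. The total transform of $\Theta$ is the projectivized characteristic cycle of the nearby cycles. It has the form $\sum_Z\tau_Z\Lambda_Z$ with $\tau_Z\geq0$ and $\tau_\Theta=1$, and $\zeta$ restricts to $\xi$ on it. Therefore
\begin{equation}\label{polarformula}
\sum_Z\tau_ZP_j(Z)=\ell\cdot\beta_*(\zeta^{j-1}).
\end{equation}
Let $f$ be the equation of $\Theta$ on a normal slice at a general point of $Z$. Then $\tau_Z$ is the intersection number of $\{f=0\}$ with the general polar curve of $f$. By \cite{Le}, it is also the number of cells which are attached to the Milnor fiber of a general hyperplane section of $f$ to obtain the Milnor fiber of $f$. If $Z$ is a component of $\Theta_\sing$, then $\tau_Z=\mu_Z+\mu'_Z\geq2$, where $\mu_Z$ and $\mu'_Z$ are the Milnor numbers of $f$ and of this hyperplane section. If $\Theta_\sing$ has codimension $c$, then $\beta_*(\zeta^i)=\ell^i$ for $i<c$, and $\beta_*(\zeta^c)=\ell^c-\sum\mu_Z[Z]$, summed over the components of codimension $c$.

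For $j=2$, the right-hand side of \eqref{polarformula} is $2\ell_2$. A component of $\Theta_\sing$ of codimension two would contribute at least $2\ell_2$ to the left-hand side, which is impossible because $p_2>0$. Hence $\Theta$ is normal and $p_2=2$.

Let $W_i$ be the components of $W$, with $[W_i]=a_i\ell_3$. For $j=3$ we obtain
$$
p_3=6-\sum_i\tau_{W_i}a_i\leq4 .
$$
If $p_3=1$, then \eqref{KT} gives $p_4<1$. So $\sum\tau_{W_i}a_i\leq4$. A surface singularity in $\CC^3$ whose Hessian has rank at most one has $\mu\geq4$ and $\mu'\geq2$. Thus the transversal singularities are of type $A_\mu$, for which $\tau=\mu+1$, and the list follows.

Finally, if $j\geq4$ and $p_j<p_{j-1}\leq4$ are positive integers, then \eqref{KT} gives $p_{j+1}\leq\frac54\cdot\frac34\,p_j<p_j$. So $p_4<p_3$ would lead to $p_7\leq0$. Hence $p_4\geq p_3$.
\end{proof}

Let $Z\subset A$ be a subvariety of codimension three, and let $\rho:X\to Z$ be a resolution. By the Grauert--Riemenschneider and Grothendieck--Riemann--Roch theorems, $\rho_*K_X=2\ch_4(\rho_*\omega_X)$. So there is an integer $u(Z)$ with
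$$
\rho_*K_X=2u(Z)\,\ell_4 .
$$
The next lemma is the source of the number ten. Its proof uses multiplication maps in the manner of Pardini \cite{Pa}.

\begin{lemma}\label{severi}
If $[Z]=a\ell_3$ with $a\leq2$, then $u(Z)>a$.
\end{lemma}

\begin{proof}
Put $u=u(Z)$ and $\ch_j(\rho_*\omega_X)=b_j\ell_j$. Let $X_k\to A$ be the base change of $X\to A$ by the multiplication $[k]:A\to A$. For $10\leq j\leq d$, let $X_{k,j}\subset X_k$ be the inverse image of the intersection of the first $d-j$ members of a general sequence in $|\cL^3|$. It is smooth of dimension $j-3$. Its connected components have maximal Albanese dimension and have the same numerical invariants. As $k\to\infty$,
$$
\chi(\omega_{X_{k,j}})=(b_j+o(1))\,v_j,\qquad v_j=3^{d-j}k^{2j}\,\ell^d/j!.
$$

We first show that $b_{10}>0$. For general $\alpha\in\Pic^0(A)$, we have $\chi(\omega_{X_{k,j}})=h^0(\omega_{X_{k,j}}\otimes\alpha)$ by generic vanishing \cite{GL}. Filter $H^0(\omega_{X_{k,j+1}}\otimes\alpha)$ by the order of vanishing along $X_{k,j}$. For reasons of degree there are $O(k^2)$ steps, and each graded piece embeds in $H^0(\omega_{X_{k,j}}\otimes\alpha)$. Hence $b_{j+1}>0$ implies $b_j>0$. Since $A$ is simple, $\chi(\omega_X)>0$ by \cite{EL}. So $b_d>0$, and the integer $b_{10}$ is at least one.

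On the sevenfold $X_{k,10}$, the nef and big class $\eta=k^2\ell$ and the canonical class $K$ satisfy
$$
\eta^7=\frac{10!}{6}\,a\,v_{10},\qquad
\frac{K\cdot\eta^6}{\eta^7}=\frac{u}{2a}+o(1).
$$
The Severi inequality of Barja \cite{Ba} and Zhang \cite{Z} gives $2\cdot7!\,\chi(\omega_{X_{k,10}})\leq\vol(K)$. Fujita approximation and the Hodge index inequality give $\vol(K)\leq(K\cdot\eta^6/\eta^7)^7\eta^7$. In the limit we get
$$
1\leq b_{10}\leq60\,a\Bigl(\frac{u}{2a}\Bigr)^7 .
$$
If $u\leq a\leq2$, the right-hand side is at most $120/128$, a contradiction.
\end{proof}

\section{A square root of the polarization on the divisor}\label{root}
We regard sheaves on $\Theta$ as sheaves on $A$.

\begin{proposition}\label{sqrt}
If $\dim\Theta_\sing=d-3$, then there is a reflexive sheaf $\cE$ of rank one on $\Theta$ such that
$$
\mathcal Hom(\cE,\cL|_\Theta)\simeq\cE,\qquad \ch_2(\cE)=\ch_3(\cE)=0 .
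$$
\end{proposition}

The model for this statement is the relation between even sets of nodes on a surface and symmetric sheaves (\cite{Ca}). The obstruction to evenness lies in codimension four, so we begin with two lemmas on threefold singularities.

Let $f$ be a holomorphic germ on $(\CC^4,0)$ with $f(0)=0$. Assume that its critical set is a curve $\Sigma$, and that $f$ has transversal type $A_\mu$ along each branch. Let $m$ be the multiplicity of the reduced curve $\Sigma$, let $b$ be the number of its branches, and put $\kappa=m-b$. Take coordinates $(y_1,y_2,y_3,z)$ in which $z$ is a general linear form. The polar curve $\Gamma$ is defined by the equality of cycles
$$
\{\partial f/\partial y_1=\partial f/\partial y_2=\partial f/\partial y_3=0\}=\mu\Sigma+\Gamma .
$$
We put
$$
\gamma=\Gamma\cdot\{z=0\},\qquad\tau=\Gamma\cdot\{f=0\}.
$$
Then $f|_{z=0}$ has Milnor number $m\mu+\gamma$. By the transversality of polar varieties (\cite[Chapter~IV]{T}), $\gamma$ is the multiplicity of $\Gamma$. The splitting lemma gives a change of coordinates which preserves $z$ and after which
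\begin{equation}\label{split}
f=y_1^2+\dots+y_r^2+f'(y_{r+1},\dots,y_3,z),\qquad \ord f'\geq3 .
\end{equation}
Here the quadratic part of $f'$ is zero, because it vanishes on $\{z=0\}$ and its kernel contains a tangent line of $\Sigma$.

Let $U$ be the smooth locus of $\{f=0\}$ in a small ball. When $\mu=1$, we say that $f$ is \emph{even} if some class in $H^1(U,\FF_2)$ is non-zero on the transversal link $\mathbb{RP}^3$ of every branch of $\Sigma$. For example, $f=g_1^2+g_2^2+g_3^2$ is even if $g_1,g_2,g_3$ generate the ideal of $\Sigma$: one pulls back the double covering of the punctured quadric cone.

\begin{lemma}\label{local1}
\begin{enumerate}
\item We have $\tau\geq3\gamma$ and $\gamma\geq\kappa$.
\item If $\mu=1$ and $\gamma=\kappa$, then $f$ is even.
\item Suppose that $\mu=2$, and that the monodromy around some punctured branch of $\Sigma$ has no non-zero invariant in the second rational cohomology of the transversal Milnor fiber. Then $\tau\geq3\kappa+2$.
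\end{enumerate}
\end{lemma}

\begin{proof}
The curve $\Gamma$ lies in $\{y_1=\dots=y_r=0\}$, so \eqref{split} gives $\tau\geq3\gamma$.

Let $F$ and $F_0$ be the Milnor fibers of $f$ and $f|_{z=0}$, and let $V=\{f=0,\,z=\epsilon\}$ be the complex link. It is a Stein surface with $m$ singular points of type $A_\mu$, and it is obtained from $F_0$ by collapsing their Milnor fibers. Hence $H_1(V,\ZZ)=0$ and $H_2(V,\ZZ)=\ZZ^\gamma$. For a prime $p$ dividing $\mu+1$, restriction to the $m$ links gives an exact sequence
$$
0\longrightarrow H^1(V\cap U,\FF_p)\longrightarrow\FF_p^m\longrightarrow H^2(V,\FF_p)=\FF_p^\gamma .
$$
By the local Lefschetz theorem (\cite[Part~II]{GM}) for the smooth threefold $U$, we have $H^1(U,\FF_p)\simeq H^1(V\cap U,\FF_p)$. A class on $U$ which vanishes on one transversal link of a branch vanishes on all links of this branch. So $H^1(U,\FF_p)$ embeds in $\FF_p^b$, and
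$$
m-\gamma\leq\dim H^1(U,\FF_p)\leq b .
$$
This proves $\gamma\geq\kappa$. If $\gamma=\kappa$, then $H^1(U,\FF_p)=\FF_p^b$, which proves (2).

By Siersma \cite{S}, $H^2(F,\mathbb Q)$ embeds in the direct sum, over the branches, of the spaces of invariants in (3). Under the assumption of (3) we get $b_2(F)\leq2(b-1)$. Since $F$ is obtained from $F_0$ by attaching $\tau$ cells of dimension three,
$$
\tau\geq b_2(F_0)-b_2(F)\geq2m+\gamma-2(b-1)\geq3\kappa+2 .
$$
\end{proof}

Now let $\mu=1$, and let $H=(\partial^2f/\partial y_i\partial y_j)$. For a branch $\Sigma_i$ of multiplicity $m_i$, we take the order of $\det H$ on its normalization and define
$$
\nu_i=\ord_{\Sigma_i}\det H-2(m_i-1),\qquad\nu=\sum_i\nu_i .
$$
These numbers are not affected by changes of coordinates which preserve $z$.

\begin{lemma}\label{local2}
\begin{enumerate}
\item Let $\Sigma$ be smooth. If $\nu=0$, then $f$ is even. If $\nu>0$, then $\tau\geq2\nu+1$.
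\item Let $\Sigma$ be singular. Then $\nu\geq4$, and if $\nu=4$, then $f$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that the ideal of $\Sigma$ is $I=(y_1,y_2,y_3)$, so that $f\in I^2$. If $\nu=0$, then $f$ is a sum of three squares of generators of $I$. Let $\nu>0$, and write $\partial f/\partial y_i=\sum_jc_{ij}y_j$. The matrix $(c_{ij})$ equals $H$ on $\Sigma$. By linkage, the three partial derivatives and $\det(c_{ij})$ define $\Gamma$ as a Cohen--Macaulay curve. Thus $\cO_\Gamma/I\cO_\Gamma$ has length $\nu$, and the Samuel multiplicity of $I\cO_\Gamma$ is at least $\nu$. We have $\partial f/\partial z\in I^2$, and $df=(\partial f/\partial z)\,dz$ on $\Gamma$. Hence
$$
\tau=\Gamma\cdot\{\partial f/\partial z=0\}+\gamma\geq2\nu+1 .
$$

(2) Let $x$ and $x+w$ be distinct points of $\Sigma$ with the same coordinate $z$, and put $e=w/|w|$. Both $f$ and $df$ vanish at these two points. Taylor's formula gives $H(x)e=O(|w|)$ and ${}^te\,H(x)\,e=O(|w|^2)$. Therefore
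\begin{equation}\label{twopoints}
\det H(x)=O(|w|^2).
\end{equation}
Parametrize $\Sigma_i$ so that $z=t^{m_i}$. If $b\geq2$, we take $x+w$ on another branch; then $w=O(t^{m_i})$ and $\nu_i\geq2$. If $m_i\geq2$, we take $x+w$ on the same branch; then $w=O(t^{m_i+1})$ and $\nu_i\geq4$. So $\nu\geq4$, and equality requires either $m=2$, or $b=1$ and $m\geq3$.

Suppose that $b=1$ and $m\geq3$. In the variables of $f'$ in \eqref{split}, write $\Sigma$ as $(t^m\eta(t),t^m)$. If $\eta'(0)=0$, then $w=O(t^{m+2})$ in \eqref{twopoints}, and $\nu\geq6$. Assume that $\eta'(0)\neq0$. Put $s=\ord f'\geq3$, and let $H'$ be the Hessian of $f'$ in the variables $y$. The function $f'(z\eta(t),z)$ is divisible by $z^s(z-t^m)^2$, and each $(\partial f'/\partial y_i)(z\eta(t),z)$ is divisible by $z^{s-1}(z-t^m)$. We differentiate in $t$ and then put $z=t^m$. This gives, along $\Sigma$,
$$
{}^t\eta'H'\eta'=O(t^{sm-2}),\qquad H'\eta'=O(t^{2m-1}).
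$$
Moreover $H'=O(t^m)$. If $r\leq1$, these estimates give $\det H'=O(t^{4m-2})$. If $r=2$, then $f'$ is divisible by the square of the equation of the plane curve $\Sigma$, so $s\geq4$ and the same bound holds. Hence $\nu\geq2m\geq6$.

Suppose that $m=2$. Then $\Sigma$ is a plane curve singularity, and its ideal is generated by a regular sequence $g_1,g_2,g_3$. The square of this ideal equals its symbolic square, so $f=\sum h_{ij}g_ig_j$ with $(h_{ij})$ symmetric. The total order of $\det(\partial g_i/\partial y_j)$ on the branches is $2\delta+\kappa$, where $\delta\geq1$ is the delta invariant of $\Sigma$. Hence $\nu=4\delta+\ord_\Sigma\det(h_{ij})$. If $\nu=4$, then $(h_{ij})$ is invertible, and $f$ is a sum of three squares of generators of the ideal.
\end{proof}

We return to $\Theta$, and use the notation of Proposition~\ref{types}. Choose a Whitney stratification of $\Theta$ such that, along the open strata of $W$, the divisor $\Theta$ is locally the product of an $A_\mu$ singularity and a smooth germ. Let $T$ run over the closures of the strata of codimension four contained in $W$, and write $[T]=n_T\ell_4$ with $n_T\geq1$. Let $f_T$ be the equation of $\Theta$ on a general normal slice to $T$, and let $\kappa_T,\gamma_T,\tau_T,\nu_T$ be its invariants.

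\begin{lemma}\label{even}
We have $\mu=1$, and every $f_T$ is even.
\end{lemma}

\begin{proof}
Put $u=\sum_iu(W_i)$. By Lemma~\ref{severi}, $u>a$. Let $W'$ be the normalization of $W$, with a suitable closed subset of codimension two in it removed. Let $N$ be the quotient of $T_A|_{W'}$ by the saturation of $T_{W'}$; we may assume that $N$ is locally free. The push-forward of $c_1(N)$ is $\sum_iP_4(W_i)$. Along a divisor of $W'$ corresponding to a branch of multiplicity $m_i$, the determinant of the inclusion of $T_{W'}$ in its saturation vanishes to order $m_i-1$. Hence
\begin{equation}\label{nash}
\sum_iP_4(W_i)=\Bigl(2u-\sum_T\kappa_Tn_T\Bigr)\ell_4 .
\end{equation}
In particular $\sum\kappa_Tn_T\leq2u$. For $j=4$, the right-hand side of \eqref{polarformula} is $(24-4\mu a)\ell_4$. Using \eqref{nash} and $p_4\geq6-(\mu+1)a$, we obtain
\begin{equation}\label{budget}
B:=\sum_T\bigl(\tau_T-(\mu+1)\kappa_T\bigr)n_T\leq18-4\mu a+(\mu+1)(a-2u).
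\end{equation}

\emph{The case $(\mu,a)=(3,1)$.} By Lemma~\ref{local1}~(1), $B\geq-\sum\kappa_Tn_T\geq-2u$. By \eqref{budget}, $B\leq10-8u$. This contradicts $u\geq2$.

\emph{The case $(\mu,a)=(2,1)$.} Here $B\leq13-6u\leq1$, and all terms of $B$ are non-negative. So the assumption of Lemma~\ref{local1}~(3) holds for no $T$. Let $\cL^\times$ be the $\CC^*$-bundle of $\cL$. The second cohomology of the transversal Milnor fiber is a local system on the restriction of $\cL^\times$ to the open stratum of $W$. Its monodromy along a fiber has the eigenvalues $\omega=e^{2\pi\sqrt{-1}/3}$ and $\bar\omega$. So over $\CC$ it is a sum $\mathbb L\oplus\bar{\mathbb L}$ of local systems of rank one. The monodromy around each branch has an invariant, hence it is trivial on both summands. Thus $\mathbb L$ extends to $\cL^\times|_{W'}$. The Gysin sequence now shows that $c_1(\cL)\otimes\omega$ vanishes in $H^2(W',\CC^*)$. Its push-forward to $H^8(A,\CC^*)$ is $4\ell_4\otimes\omega$, which is not zero because $\ell_4$ is indivisible. This is a contradiction.

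\emph{The case $(\mu,a)=(1,2)$.} Here $u\geq3$ and $B\leq14-4u\leq2$. Since $\tau_T-2\kappa_T\geq3(\gamma_T-\kappa_T)\geq0$, we have $\gamma_T=\kappa_T$ for all $T$. So Lemma~\ref{local1}~(2) applies.

\emph{The case $(\mu,a)=(1,1)$.} Here $u\geq2$ and $B\leq16-4u\leq8$. The Hessian is an $\cL$-valued quadratic form on $N$, and its discriminant is a non-zero section of $\cL^3\otimes(\det N)^{-2}$. Pushing forward its divisor and using \eqref{nash}, we get
$$
\sum_T\nu_Tn_T=12-4u .
$$
By Lemma~\ref{local2}, the terms are non-negative, so the sum is $0$ or $4$. If it is $0$, every $f_T$ is even by that lemma. Suppose that it is $4$. If $W$ were generically smooth along every $T$, then Lemma~\ref{local2}~(1) would give $B\geq9$. So $W$ is singular along some $T$. This $T$ has $\nu_T=4$, and all the others have $\nu_T=0$. Again every $f_T$ is even by Lemma~\ref{local2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sqrt}]
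Let $\Theta^\circ$ be the smooth locus of $\Theta$. Suppose first that $\cE^\circ$ is an invertible sheaf on $\Theta^\circ$ whose square is $\cL^\varepsilon|_{\Theta^\circ}$, where $\varepsilon\in\{0,1\}$. Let $\cE$ be its reflexive extension. Put $c_i=0$ if $\cE$ is invertible at the generic point of $W_i$, and $c_i=1$ otherwise. We claim that
\begin{equation}\label{GRR}
\ch(\cE)\equiv(1-e^{-\ell})\,e^{\varepsilon\ell/2}-\frac14\sum_ic_i[W_i]
\pmod{H^{\geq8}(A,\mathbb Q)}.
\end{equation}
We may remove a closed subset of codimension four. Then the blow-up of $W$ is a crepant resolution of $\Theta$, and its exceptional divisors $Q_i$ are smooth conic bundles. The sheaf $\cE$ is the derived direct image of an invertible sheaf of class $\frac12(\varepsilon\ell-\sum c_iQ_i)$, and $\cO_\Theta$ is that of the structure sheaf. The push-forward of $Q_i^2$ is $-2[W_i]$. So \eqref{GRR} follows from the Grothendieck--Riemann--Roch theorem.

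Let $Y\subset A$ be a general complete intersection fourfold of very ample divisors, and let $j:\Theta^\circ\cap Y\to\Theta\cap Y$ be the inclusion. We use coefficients in $\FF_2$. By the Lefschetz theorems (\cite[II.1.2]{GM}),
$$
H^2(A)\simeq H^2(\Theta\cap Y),\qquad H^i(\Theta^\circ)\simeq H^i(\Theta^\circ\cap Y)\quad(i\leq2).
$$
By Lemma~\ref{even}, the sheaf $R^1j_*\FF_2$ has a global section $s$ which is non-zero at every point of $W\cap Y$. Let $w\in H^2(A)$ be its image in the exact sequence
$$
H^1(\Theta^\circ)\longrightarrow H^0(R^1j_*\FF_2)\longrightarrow H^2(A)\longrightarrow H^2(\Theta^\circ)
$$
given by the Leray spectral sequence of $j$.

If $w=0$, then $s$ comes from an \'etale double covering of $\Theta^\circ$. This gives a sheaf $\cE$ with $\varepsilon=0$ and all $c_i=1$. By \eqref{GRR}, $\ch_3(\cE)=(1-a/4)\ell_3$, which is not integral because $a\in\{1,2\}$. Hence $w\neq0$.

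Since $w$ vanishes on $\Theta^\circ$, the class $w\cap[\Theta]$ comes from $H_{2d-4}(\Theta_\sing)=0$. So $w\cup\ell=0$ in $H^4(A,\FF_2)$. In a suitable basis of $H^1(A,\FF_2)$, we have $\ell=\sum_{i=1}^ke_if_i$ with $k\geq10$. Comparing the coefficients of $w\cup\ell$, we see that $w$ involves only the monomials $e_1f_1,\dots,e_kf_k$, all with the same coefficient. Thus $w=\ell$ modulo $2$.

It follows that $c_1(\cL)$ vanishes in $H^2(\Theta^\circ,\FF_2)$. By the Kummer sequence, $\cL|_{\Theta^\circ}$ has a square root. For its reflexive extension $\cE$, formula \eqref{GRR} gives
$$
\ch_2(\cE)=0,\qquad\ch_3(\cE)=\frac14\Bigl(1-\sum_ic_ia_i\Bigr)\ell_3 .
$$
The last class is integral and $0\leq\sum c_ia_i\leq2$, so it is zero. Finally, $\cE$ and $\mathcal Hom(\cE,\cL|_\Theta)$ are reflexive and agree on $\Theta^\circ$, so they are isomorphic.
\end{proof}

\section{Picard sheaves and Prym varieties}\label{picard}
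Let $\hat A$ be the dual of $A$. A morphism $\tilde C\to\hat A$ from a smooth projective curve induces a homomorphism $A=\Pic^0(\hat A)\to J_{\tilde C}$.

\begin{proposition}\label{curve}
Let $(A,[\cL])$ be a polarized abelian variety of dimension $d\geq4$ with $\NS(A)=\ZZ\ell$. Let $\Theta\in|\cL|$ be normal, and let $\cE$ be a sheaf with the properties in Proposition~\ref{sqrt}. Then there is an integral curve $\Gamma\subset\hat A$ with $\Gamma=-\Gamma$ such that, for its normalization $\tilde C$, the homomorphism $\iota:A\to J_{\tilde C}$ pulls back the principal polarization to $\ell$.
\end{proposition}

We shall detect the curve by counting sections of small rational twists of $\cE$. The count is reduced to a vanishing statement on surfaces in suitable coverings of $A$. We write $A=V/\Lambda$, and we let $E$ be the alternating form of $\ell$.

\begin{lemma}\label{cover}
Let $q$ and $r$ be positive integers. There are an isogeny $\pi:A'=V/\Lambda'\to A$ and a very ample invertible sheaf $\cO(1)$ on $A'$, of class $\ell'$, with the following properties.
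\begin{enumerate}
\item $\pi^*\ell=q\ell'$, $\NS(A')=\ZZ\ell'$ and $E(\Lambda,\Lambda')=\ZZ$.
\item If $M$ is the kernel of $H^0(\cO(1))\otimes\cO_{A'}\to\cO(1)$, then there is an exact sequence
$$
\cO(-2d-2)^{\oplus k_1}\longrightarrow\cO(-d-1)^{\oplus k_0}\longrightarrow[r]^*M\longrightarrow0 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Take a symplectic basis $e_i,f_i$ of $\Lambda$ with $E(e_1,f_1)=1$. For positive integers $R$ and $p$, put
$$
\lambda_1=e_1+Re_2,\quad\lambda_2=f_1+Re_3,\quad
\Lambda'=\ZZ\lambda_1+\ZZ q\lambda_2+qp\Lambda .
$$
Since $E(\lambda_1,\lambda_2)=1$, we have $E(\Lambda',\Lambda')=q\ZZ$ and $E(\Lambda,\Lambda')=\ZZ$. This gives (1). Any finite subset of $\Lambda\setminus\{0\}$ is disjoint from the direct summand $\ZZ\lambda_1+\ZZ\lambda_2$ for large $R$, and is then disjoint from $\Lambda'$ for large $p$. So we can make the shortest vector of $\Lambda'$ as long as we wish.

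By \cite[Theorem~5.3.6]{La}, the Seshadri constant $\epsilon(\ell')$ is then arbitrarily large. The basepoint-freeness threshold satisfies $\beta(\ell')\leq d/\epsilon(\ell')$ (see \cite[\S3]{It}), so we may assume that $\beta(\ell')<1/(r^2+1)$. By \cite[Theorem~D and Corollary~E]{JP}, $\cO(1)$ is very ample, and $([r]^*M)(i)$ has no higher cohomology for $i\geq1$. Thus $[r]^*M$ is $(d+1)$-regular. The kernel of $H^0(([r]^*M)(d+1))\otimes\cO(-d-1)\to[r]^*M$ is then $(2d+2)$-regular, and (2) follows.
\end{proof}

The next lemma adapts the Grauert--M\"ulich argument to Bridgeland stability. On abelian surfaces, the relation between this stability and the cohomology of rational twists is due to Lahoz and Rojas \cite{LR}.

\begin{lemma}\label{vanish}
In Lemma~\ref{cover}, assume that $r^2>10q(2d+2)$. Let $x\in A$ be general, and let $Y\subset A'$ be the intersection of $d-2$ general members of $|\cO(1)|$. Then
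$$
H^0\bigl(Y,(\pi^*t_x^*\cE)(-1)|_Y\bigr)=0 ,
$$
where $t_x$ is the translation by $x$.
\end{lemma}

\begin{proof}
Put $S=H^0(\cO(1))^{d-2}$, and consider
$$
\mathcal Y=\{(x,s,z)\in A\times S\times A'\mid s(z)=0\},\qquad
\alpha:\mathcal Y\to A;\ (x,s,z)\mapsto x+\pi(z).
$$
The variety $\mathcal Y$ is the total space of $M^{\oplus(d-2)}$ over $A\times A'$. So $\Pic(\mathcal Y)=\Pic(A\times A')$, the morphism $\alpha$ is smooth, and its relative tangent bundle $\mathcal T$ fits in
\begin{equation}\label{tangent}
0\longrightarrow M^{\oplus(d-2)}\longrightarrow\mathcal T\longrightarrow\cO^{\oplus d}\longrightarrow0 .
\end{equation}
Let $K$ be the function field of $A\times S$, let $Y_K$ be the generic fiber of $\mathcal Y\to A\times S$, and put $\cF=\alpha^*\cE|_{Y_K}$. This is a pure sheaf of dimension one with $c_1(\cF)=q\ell'$ and $\ch_2(\cF)=0$. We suppose that $H^0(\cF(-1))\neq0$ and derive a contradiction.

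\emph{Step 1: a gap between phases.}
On the surface $Y_{\bar K}$, consider the continuous family of Bridgeland stability conditions $\sigma_b$, for $b\in\mathbb R$, with central charges
$$
Z_b=-\int e^{-(b+\sqrt{-1}/2)\ell'}\ch ;
$$
see \cite{AB,BMS}. Their hearts are the tilts of the category of coherent sheaves at slope $b$. For $\sigma_0$, the sheaf $\cO(1)$ is stable, and $Z_0(\cO(1))$ is a positive multiple of $-3+4\sqrt{-1}$. So its phase is greater than $7/10$, whereas $Z_0(\cF)$ has phase $1/2$. Hence the extreme phases of the Harder--Narasimhan filtration
$$
0\subset\cG_1\subset\dots\subset\cG_k=\cF
$$
differ by more than $1/5$.

Each $\cG_i$ is a sheaf, since it is a subobject of a sheaf in the tilted heart. The morphism $\cG_i\to\cF$ is unique up to a unique isomorphism, so it descends to $K$. Thus $\det\cG_i$ is the restriction of an invertible sheaf on $A\times A'$, and $c_1(\cG_i)=c_i\ell'$ with $c_i\in\ZZ$. Since $\cF$ is pure, no factor has phase one. Therefore $0<c_1<\dots<c_k=q$, and $k\leq q$. It follows that some $\cG=\cG_i$, with quotient $\mathcal Q$ in the heart, satisfies
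\begin{equation}\label{gap}
c_1(\cG)=c\ell',\quad0<c<q,\qquad
\varphi^-(\cG)>\varphi^+(\mathcal Q)+\frac1{5q}.
\end{equation}
Here $\varphi^-$ and $\varphi^+$ denote the smallest and the largest phase.

\emph{Step 2: $\Hom(\cG\otimes\mathcal T,\mathcal Q)=0$.}
For a $\sigma_b$-semistable object, $Z_b$ is the value at $b+\sqrt{-1}/2$ of a polynomial of degree at most two. Its roots are real by the Bogomolov inequality (\cite[\S3]{BMS}). Hence $|dZ_b/db|\leq4|Z_b|$ on these objects. By Bridgeland's deformation theorem \cite[Theorem~7.1]{Br}, the phases $\varphi^\pm$ of any object are Lipschitz functions of $b$ with constant $4/\pi<2$.

Let $\rho:[r]^{-1}(Y_{\bar K})\to Y_{\bar K}$ be the \'etale Galois covering induced by $[r]$. We give its source the stability conditions defined by $\rho^*\ell'$. Pull-back by $\rho$ preserves semistability and phases, because Harder--Narasimhan filtrations descend (cf.\ \cite[Proposition~6.1]{BMS}). On the source, $\cO(1)$ has class $\rho^*\ell'/r^2$, so tensoring by $\cO(-i)$ amounts to replacing $b=0$ by $b=i/r^2$. By \eqref{gap} and the choice of $r$,
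\begin{equation}\label{homs}
\Hom\bigl((\rho^*\cG)(-i)[j],\rho^*\mathcal Q\bigr)=0\qquad(0\leq i\leq2d+2,\ j\geq0).
\end{equation}
Let $M_1$ be the kernel of $\cO(-d-1)^{\oplus k_0}\to[r]^*M$. The cohomology sheaves of $\mathcal Q$ lie in degrees $-1$ and $0$, so
$$
\Hom(\rho^*\cG\otimes M_1[1],\rho^*\mathcal Q)=\Hom(\rho^*\cG\otimes M_1,\rho^*\mathcal H^{-1}(\mathcal Q)).
$$
This group vanishes by \eqref{homs} with $j=1$, because $M_1$ is a quotient of $\cO(-2d-2)^{\oplus k_1}$. Together with \eqref{homs} for $j=0$, this gives $\Hom(\cG\otimes M,\mathcal Q)=0$. Since also $\Hom(\cG,\mathcal Q)=0$, the claim follows from \eqref{tangent}.

\emph{Step 3: the Atiyah class.}
We regard $Y_K$ as a localization of $\mathcal Y$, and take Atiyah classes relative to $\alpha$. The class of $\cF=\alpha^*\cE$ is zero. By functoriality, the class of $\cG$ is killed by the second map of the exact sequence
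$$
\Hom(\cG\otimes\mathcal T,\mathcal Q)\longrightarrow\Ext^1(\cG\otimes\mathcal T,\cG)\longrightarrow\Ext^1(\cG\otimes\mathcal T,\cF).
$$
By Step 2 it is zero. Taking the trace, we see that $c_1(\det\cG)$ has image zero in $H^1(Y_K,\mathcal T^\vee)$.

Let $\mathsf H$ be the Hermitian form on $V\times V$ of an invertible sheaf on $A\times A'$ which restricts to $\det\cG$. The tangent bundle of $Y_K$ over $K$ embeds in $\mathcal T$ by $v\mapsto(-v,0,v)$. The resulting image of $c_1(\det\cG)$ in $H^1(Y_K,\Omega^1_{Y_K/K})$ is the restriction of the class in $H^1(A',\Omega^1_{A'})$ given by
$$
(v,w)\longmapsto\mathsf H((-v,v),(0,w));
$$
here we use that $H^1(A,\cO_A)$ restricts to zero on $Y_K$. This restriction is injective by the Lefschetz theorem. Hence
$$
\mathsf H((v,0),(0,w))=\mathsf H((0,v),(0,w))\qquad(v,w\in V).
$$
The imaginary part of the left-hand side is integral on $\Lambda\times\Lambda'$, and that of the right-hand side is $\frac cqE(v,w)$. Since $E(\Lambda,\Lambda')=\ZZ$, the integer $q$ divides $c$. This contradicts \eqref{gap}.
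\end{proof}

For a rational number $t$, let $h^0_\cE(t\ell)$ be the cohomological rank function of Jiang and Pareschi \cite{JP}. If $\pi:A'\to A$ is an isogeny and $t\,\pi^*\ell$ is integral, then $\deg\pi\cdot h^0_\cE(t\ell)$ is the number of independent sections of the twist of $\pi^*\cE$ by a general invertible sheaf of class $t\,\pi^*\ell$.

\begin{lemma}\label{count}
For every rational $t>0$, we have $h^0_\cE(t\ell)=d\,\chi(\cL)\,t^{d-1}$.
\end{lemma}

\begin{proof}
Let $q$ be a positive integer with $tq\in\ZZ$, and take $\pi$ and $x$ as in Lemma~\ref{vanish}. Let $Y_2\subset\dots\subset Y_d=A'$ be a general flag of complete intersections of members of $|\cO(1)|$, with $\dim Y_j=j$. We put
$$
v=(\ell')^d,\qquad h^i_j(m)=h^i\bigl(Y_j,(\pi^*t_x^*\cE)(m)|_{Y_j}\bigr),\qquad m_+=\max\{m,0\}.
$$
Below, the implied constants depend only on $A$, $\cE$ and $t$.

The sheaf $\cE$ is Cohen--Macaulay outside codimension four, and it is isomorphic to $\mathcal Ext^1(\cE,\cO_A)=\mathcal Hom(\cE,\cL|_\Theta)$. So Serre duality gives
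$$
h^i_j(m)=h^{j-1-i}_j(d-j-m)\qquad(j=2,3).
$$
Since $\ch_2(\cE)=\ch_3(\cE)=0$, the Euler characteristic is $qv(m-\frac{d-2}2)$ on $Y_2$. On $Y_3$ it is $qv$ times a polynomial in $m$ which depends only on $d$.

By Lemma~\ref{vanish} and duality, $h^0_2(m)=0$ for $m\leq-1$, and $h^1_2(m)=0$ for $m\geq d-1$. As $h^0_2$ is non-decreasing, we get for all $m$
\begin{equation}\label{surface}
h^0_2(m)=qv\,m_++O(qv).
\end{equation}
Now we use the exact sequence of restriction from $Y_3$ to $Y_2$. It gives $h^0_3(m)=O(qv)$ for $m\leq d$. By duality and the Euler characteristic, $h^1_3(m)=O(qv)$ for $-1\leq m\leq d$. The same sequence gives $h^1_3(m-1)\leq h^1_3(m)$ for $m\leq-1$, and $h^1_3(m)\leq h^1_3(m-1)$ for $m\geq d-1$. Hence $h^1_3(m)=O(qv)$ for all $m$.

Being reflexive, $\cE$ is the kernel of a homomorphism between direct sums of powers of $\cL|_\Theta$. This description persists on the general $Y_j$. By Kodaira vanishing on $Y_j$, there is therefore a constant $c$, independent of $q$, such that $h^0_j(m)=h^1_j(m)=0$ for $j\geq3$ and $m\leq-cq$. The restriction sequences give
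\begin{gather*}
h^1_{j+1}(m)\leq h^1_{j+1}(m-1)+h^1_j(m),\\
|h^0_{j+1}(m)-h^0_{j+1}(m-1)-h^0_j(m)|\leq h^1_{j+1}(m-1).
\end{gather*}
We sum over $-cq\leq m\leq tq$ and use induction on $j$, starting from \eqref{surface} and the bound for $h^1_3$. In this range of $m$, we obtain
$$
h^1_j(m)=O(q^{j-2}v),\qquad h^0_j(m)=\frac{qv\,m_+^{j-1}}{(j-1)!}+O(q^{j-1}v)\qquad(3\leq j\leq d).
$$
Take $j=d$ and $m=tq$. Since $x$ is general, $h^0_d(tq)=\deg\pi\cdot h^0_\cE(t\ell)$. Since $q^dv=\deg\pi\cdot d!\,\chi(\cL)$, we find
$$
h^0_\cE(t\ell)=d\,\chi(\cL)\,t^{d-1}+O(1/q),
$$
and we let $q$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{curve}]
Let $\Phi$ and $\hat\Phi$ be the Fourier--Mukai functors on $A$ and $\hat A$ defined by the Poincar\'e bundle, and let $(-)^\vee$ be the derived dual. The functors $\Phi(-)^\vee$ and $\hat\Phi(-)^\vee$ are mutually inverse contravariant equivalences. The complex $\Phi(\cE)^\vee$ lies in degrees $\leq0$; let $\mathcal K$ be its cohomology sheaf in degree $0$. Let $\varphi_\ell:A\to\hat A$ be the polarization isogeny. By \cite[Corollary~2.4]{JP}, for small $t>0$,
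$$
h^0_\cE(t\ell)=\frac{t^d}{\chi(\cL)}\,\chi_{\varphi_\ell^*\mathcal K}(\ell/t),
$$
where the last factor is the Hilbert polynomial of $\varphi_\ell^*\mathcal K$ at $1/t$. By Lemma~\ref{count}, this polynomial is $m\mapsto d\,\chi(\cL)^2m$. So $\mathcal K$ has one-dimensional support, and $\chi(\mathcal K)=0$.

For an integral curve $\Gamma\subset\hat A$, the principal polarization of the Jacobian of its normalization pulls back to $c\ell$ for some integer $c\geq1$. Then $\varphi_\ell^*[\Gamma]\cdot\ell=c\,d\,\chi(\cL)^2$. Hence the support of $\mathcal K$ contains exactly one curve $\Gamma$, with multiplicity one and $c=1$. It remains to show that $\Gamma=-\Gamma$.

Let $\cN$ be the quotient of $\mathcal K$ by its maximal subsheaf of finite length. It is a torsion-free sheaf of rank one on $\Gamma$, and $\chi(\cN)\leq0$. Put $\cN'=[-1]^*\mathcal Hom(\cN,\omega_\Gamma)$. By duality,
$$
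\mathcal C:=\hat\Phi(\cN)^\vee\simeq\hat\Phi(\cN')[1].
$$
This complex is locally a two-term complex of free sheaves in degrees $-1$ and $0$. It has $\ch(\mathcal C)=\chi(\cN)+\ell$. Write $\mathcal H^i$ for its cohomology sheaves. Then $\mathcal H^{-1}=R^0\hat\Phi(\cN')$ and $\mathcal Hom(\mathcal H^0,\cO_A)=R^0\hat\Phi(\cN)$. The non-zero morphism $\Phi(\cE)^\vee\to\cN$ gives a non-zero homomorphism $\mathcal H^0\to\cE$.

Let $\mathcal S$ be one of the torsion-free sheaves $R^0\hat\Phi(\cN)$ and $R^0\hat\Phi(\cN')$. If $\mathcal S$ has rank $k>0$, then $c_1(\mathcal S)$ is a negative multiple of $\ell$. Indeed, evaluation at $k$ general points $y_1,\dots,y_k$ of the curve embeds $\det\mathcal S$ in the invertible sheaf $y_1+\dots+y_k\in\Pic^0(A)$, and this sum is not constant.

It follows that $c_1(\mathcal H^0)$ is a positive multiple of $\ell$: either $\mathcal H^0$ has positive rank, or it is a torsion sheaf whose support contains $\Theta$. Since $c_1(\mathcal H^0)-c_1(\mathcal H^{-1})=\ell$, we get $\mathcal H^{-1}=0$. Then $\rank\mathcal H^0=\chi(\cN)\leq0$. So $\mathcal C=\mathcal H^0$ is a Cohen--Macaulay sheaf of rank one on $\Theta$, and $\mathcal C\to\cE$ is injective. Both sheaves have $\ch_2=0$, so the cokernel is supported in codimension at least two in $\Theta$. Both are reflexive, so $\mathcal C\simeq\cE$. Consequently
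$$
\hat\Phi(\cN)\simeq\cE^\vee\simeq\mathcal Ext^1(\cE,\cO_A)[-1]\simeq\cE[-1]\simeq\hat\Phi(\cN').
$$
Thus $\cN\simeq\cN'$, and $\Gamma=-\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Normality is part of Proposition~\ref{types}. Assume (1), and take $\Gamma$, $\tilde C$ and $\iota$ from Propositions~\ref{sqrt} and~\ref{curve}. The map $[-1]$ induces a non-trivial involution $\sigma$ of $\tilde C$, and $\sigma^*\circ\iota=-\iota$. So $\iota$ maps $A$ into the Prym variety of $\tilde C\to\tilde C/\sigma$. This covering is branched, since otherwise the induced polarization on the Prym variety, and hence $\ell$, would be divisible by two. This proves (2).

Assume (2), and let $\phi:\tilde C\to C$ be the covering. Write $\phi_*\cO_{\tilde C}=\cO_C\oplus\eta^{-1}$, and consider the translate $P_\phi=\Nm^{-1}(\omega_C\otimes\eta)$ of $P$. The sheaves $\cF\in P_\phi$ with $h^0(\cF)\geq1$ form a divisor $\Theta_\phi$ of class $[\cL_P]$ (\cite{M}, \cite[\S2]{I}). By Riemann's singularity theorem, it has multiplicity at least two along the locus $V^1\subset P_\phi$ where $h^0(\cF)\geq2$. By Kanev \cite{K}, every component of $V^1$ has codimension at most three in $P_\phi$. In the Picard variety of $\tilde C$, the locus where $h^0(\cF)\geq2$ supports a non-zero multiple of the fourth power of the theta class, by the Kempf--Kleiman--Laksov formula. Since $\ell^4\neq0$, every translate of $\iota(A)$ in $P_\phi$ meets $V^1$. So the pull-back of $\Theta_\phi$ by a general translate of $\iota$ is a divisor of class $\ell$ whose singular locus has dimension at least $d-3$. A translate of this divisor lies in $|\cL|$, and (1) follows by normality.
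\end{proof}

\begin{proof}[Proof of Theorem~\ref{prym}]
The last argument shows that all Prym varieties of dimension $d$ of branched double coverings, and their pull-backs by isogenies, carry a divisor with $\dim\Theta_\sing\geq d-3$.

Let $(A,[\cL])\in\mathcal M_d^\Delta$ be Hodge general, and take $\iota:A\to P\subset J_{\tilde C}$ as in Theorem~\ref{main}. We claim that $A_0=\iota(A)$ is itself the Prym variety of a branched double covering. If $A_0=J_{\tilde C}$, then $A_0=P$. Assume that $A_0\neq J_{\tilde C}$. The kernel of the induced polarization on $A_0$ is a subquotient of $\Ker\varphi_\ell\simeq(\ZZ/2)^{2g}$. So its type has $d-h$ entries equal to $1$ and $h$ entries equal to $2$, for some $h\leq g$. Let $e$ be the symmetric idempotent of $\End(J_{\tilde C})\otimes\mathbb Q$ with image $A_0$. Then $2e$ is an endomorphism (\cite[\S5.3]{BL}), and $1-2e$ is an involution of the polarized Jacobian, different from $\pm1$. By the Torelli theorem, $1-2e$ or $2e-1$ is induced by an involution $\sigma'$ of $\tilde C$.

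In the second case, $A_0$ is the image of the Jacobian of $\tilde C/\sigma'$. Its type is then $(2,\dots,2)$ or $(1,2,\dots,2)$, which is impossible. So $A_0$ is the Prym variety of $\tilde C\to\tilde C/\sigma'$, and its type shows that this covering is branched and that $\tilde C/\sigma'$ has genus $h$. Comparing Euler characteristics, we see that $A\to A_0$ has degree $2^{g-h}$. This proves (1).

If $h<g$, then the pull-back of $\Theta_\phi$ is invariant under $\Ker\iota\neq0$, so $(A,[\cL])\in\mathcal I_d^\Delta$. This proves the first assertion of (2). Conversely, let $(A,[\cL])\in\mathcal I_d^\Delta$ be Hodge general. We apply (1) to the quotient of $A$ by the stabilizer of the divisor, and find that $(A,[\cL])$ is a pull-back as in (1) with $h<g$. Such points depend on at most
$$
\dim\mathcal R_{h,2(d-h+1)}=2d+h-1<2d+g-1=\dim\mathcal P_{g,2n}
$$
parameters.

It remains to see that a very general point of $\mathcal P_{g,2n}$ is Hodge general, and for this it suffices to find one such point. A very general hyperelliptic curve of genus $d$ has a Hodge general Jacobian, because the monodromy group is Zariski dense in the symplectic group (\cite{A}). Identify $g$ disjoint pairs of its $2g+2n$ Weierstrass points, and identify their images in $\mathbb P^1$ in the same way. The resulting admissible covering is a limit of coverings in $\mathcal R_{g,2n}$. As in \cite{Be}, its Prym variety is an abelian variety isogenous to the given Jacobian, and it is a point of $\mathcal P_{g,2n}$. This completes the proof of (2).

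Finally, if an irreducible component of $\mathcal M_d^\Delta$ has a Hodge general point outside $\mathcal I_d^\Delta$, then such points are dense in it. By (2), it is equal to $\mathcal P_{g,2n}$. Any component containing $\mathcal P_{g,2n}$ has such a point, and the last assertion follows.
\end{proof}

\end{document}
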